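\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{con}[thm]{Construction}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cos}{Cos}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GF}{GF}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\nrm}{\trianglelefteq}
\newcommand{\cT}{\mathcal{T}}

\title{Stabilisers and amalgams of locally $s$-arc-transitive\\ graphs of product action type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a connected locally $(G,s)$-arc-transitive graph, $s\ge2$, such that $G$ is quasiprimitive of product action (PA) type, with socle $T^k$, on each of its two vertex orbits. Giudici and Swartz showed that $G$ is imprimitive on both orbits, and gave examples with $s$ as large as $5$. We prove that a nonidentity element of $T^k$ fixing a vertex has more than $k/2$ nontrivial coordinates, and that a vertex stabiliser in $T^k$ is at most $k-1$ times as large as its projection to $T$. Both bounds are sharp. We then give a necessary and sufficient condition for an amalgam to arise from such a graph. In particular, there are infinitely many examples with $s=9$, the largest value possible when all valencies are at least three.
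\end{abstract}

\section{Introduction}

An \emph{$s$-arc} of a graph $\Gamma$ is a walk $(\alpha_0,\ldots,\alpha_s)$ that never immediately retraces an edge. For $G\le\Aut(\Gamma)$, the graph is \emph{$(G,s)$-arc-transitive} if its $s$-arcs form a single $G$-orbit. It is \emph{locally $(G,s)$-arc-transitive} if, for every vertex $\alpha$, the $s$-arcs beginning at $\alpha$ form a single $G_\alpha$-orbit. For finite connected graphs with all valencies at least three, both properties force $s$ to be small. In the first case Tutte \cite{Tutte} obtained $s\le5$ for cubic graphs and Weiss \cite{Weiss} obtained $s\le 7$ in general. In the second case van Bon and Stellmacher \cite{vBS} proved that $s\le9$.

Normal quotients reduce many questions about these graphs to questions about \emph{quasiprimitive} groups, that is, permutation groups in which every nontrivial normal subgroup is transitive. This reduction is due to Praeger \cite{Praeger} for $s$-arc-transitive graphs, and to Giudici, Li and Praeger \cite{GLP} for locally $s$-arc-transitive graphs. One of the basic cases is that in which $G$ has two orbits on vertices and is quasiprimitive of product action (PA) type on each. The socle of $G$ is then $N=T^k$, with $T$ a nonabelian simple group and $k\ge2$. A stabiliser $N_\alpha$ is called \emph{diagonal} if it projects injectively to a simple factor of $N$.

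The first $2$-arc-transitive graphs of PA type were found by Li and Seress \cite{LS}, who used an equidistant linear code to obtain nondiagonal examples of valency $9$; see \cite{LLW,LSS} for further work. Giudici and Swartz \cite{GS} took up the case of two orbits. They proved that $N_\alpha$ is never the direct product of its $k$ projections, so that $G$ is imprimitive on both orbits. They also built examples from several particular amalgams, among them a locally $5$-arc-transitive family and a graph of valency $9$ that is nondiagonal on both orbits.

More has since been learned in the vertex-transitive case, using the classification of $2$-transitive groups. Lu and Song \cite{LuSong} showed that each simple factor of $N$ is semiregular. Lu \cite{Lu} showed that a nondiagonal graph has prime power valency $p^d$, and that every primitive prime divisor of $p^d-1$ divides $k$. Lu also constructed nondiagonal graphs of valency $q^2$ for those prime powers $q\ge3$ such that $q\not\equiv1\pmod 4$ and $q+1$ has at most two prime divisors.

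Our purpose is to give sharp forms of both the structure theorem and the existence theorem of \cite{GS}. In Theorem \ref{thm:structure} we show that every nonidentity element of $N_\alpha$ has more than $k/2$ nontrivial coordinates. Thus the product of up to half of the simple factors is semiregular. If $S$ is a projection of $N_\alpha$, we replace the inequality $|N_\alpha|<|S|^k$ of \cite{GS} by
\[|N_\alpha|\le(k-1)|S|.\]
In the nondiagonal case we prove that $s\le3$, and we find a divisibility condition on $k$ that refines Lu's. Theorem \ref{thm:sharp} shows that these bounds are attained and that the divisibility condition is exact.

We then determine precisely which amalgams of vertex stabilisers occur for a given $k$ (Theorem \ref{thm:amalgam}), together with the possible actions on the simple factors and the possible kernels (Theorem \ref{thm:data}). This yields locally $9$-arc-transitive graphs of PA type (Corollary \ref{cor:nine}). It also determines the valencies of the graphs that are nondiagonal on both orbits, and of the nondiagonal vertex-quasiprimitive graphs (Theorems \ref{thm:nonnon} and \ref{thm:vt}). The structure theorem and the characterisation do not use the classification of finite simple groups. In all our examples $T$ is alternating, and we do not address which other simple groups occur.

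\section{PA type}\label{sec:PA}

A finite permutation group $G$ is quasiprimitive of \emph{type PA} if it has a unique minimal normal subgroup $N=T_1\times\cdots\times T_k$, where $k\ge2$ and the $T_i$ are nonabelian simple groups, $N$ is transitive, and the projection $S_i$ of a point stabiliser $N_\alpha$ to $T_i$ satisfies $1<S_i<T_i$; see \cite[Section 2]{Praeger}. Since $G=NG_\alpha$, the group $G_\alpha$ permutes the $T_i$, and hence the $S_i$, transitively. The orbit of $\alpha$ under $S_1\times\cdots\times S_k$ is a block of size $|S_1|^k/|N_\alpha|$, and $G$ acts in product action on the corresponding block system $\mathcal{B}$. We call $N_\alpha$ \emph{diagonal} if $|N_\alpha|=|S_1|$ and \emph{nondiagonal} otherwise. We do not distinguish between the straight and twisted diagonal subgroups of \cite{GS,LS}.

We call $(\Gamma,G)$ a \emph{PA pair of degree $k$} if $\Gamma$ is a finite connected locally $(G,2)$-arc-transitive graph, $G$ has two orbits on vertices, and $G$ acts faithfully and quasiprimitively with type PA on each, its socle $N$ having $k$ simple factors. The orbits then form a bipartition of $\Gamma$. Every vertex $\alpha$ has valency at least two, since $\Gamma$ is not a star, and $G_\alpha$ induces a $2$-transitive group on the neighbourhood $\Gamma(\alpha)$. We write $M$ for the kernel of the action of $G$ on $\{T_1,\ldots,T_k\}$, and put
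\[K_i=C_M(T_i)\nrm M.\]
Thus $N\cap K_i$ consists of the elements of $N$ with trivial $i$th coordinate. Note that $M_\alpha K_i$ normalises $S_i$, whereas $T_i$ does not. Hence
\begin{equation}\label{eq:not}
T_i\not\le M_\alpha K_i\qquad\text{for every vertex $\alpha$ and every $i$.}
\end{equation}

\begin{lem}\label{lem:2trans}
Let $X$ be a finite $2$-transitive group, and let $J\nrm Y\nrm X$ with $J$ nontrivial and intransitive. Then $X$ has an elementary abelian regular normal subgroup $V$, and $J<V$.
\end{lem}
\begin{proof}
By Burnside's theorem \cite[Theorem 4.1B]{DM}, $X$ has a unique minimal normal subgroup $V$. Either $V$ is nonabelian simple and $C_X(V)=1$, or $V$ is elementary abelian and regular and $C_X(V)=V$. We have $V\le Y$, so $[V,J]\le J\cap V$. Also $J\cap V\ne V$, as $J$ is intransitive. If $V$ were nonabelian simple, then $J\cap V=1$ and $J\le C_X(V)=1$. So $V$ is abelian.

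The group $X$ is transitive by conjugation on $V\setminus\{1\}$ and normalises $Y$. Hence every nonidentity element of $V$ lies in a minimal normal subgroup $I$ of $Y$ with $I\le V$. For such an $I$, either $[I,J]=1$ or $I=[I,J]\le J$. Therefore $V=C_V(J)\cup(J\cap V)$. A group is not the union of two proper subgroups, so $V=C_V(J)$ and $J\le C_X(V)=V$.
\end{proof}

\begin{lem}\label{lem:edges}
Let $(\Gamma,G)$ be a PA pair. Then $N$ is transitive on edges and each $K_i$ is semiregular on edges. For every vertex $\alpha$, the group $(K_i)_\alpha$ is intransitive on $\Gamma(\alpha)$. If it is nontrivial, then $G_\alpha^{\Gamma(\alpha)}$ has an elementary abelian regular normal subgroup $V$, and $(K_i)_\alpha$ acts faithfully on $\Gamma(\alpha)$ as a proper subgroup of $V$.
\end{lem}
\begin{proof}
Since $N$ is not semiregular and $\Gamma$ is connected, some $N_\gamma$ acts nontrivially on $\Gamma(\gamma)$. Being normal in $G_\gamma$, it acts transitively. As $N$ is transitive on the $G$-orbit of $\gamma$, it is transitive on edges.

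Suppose that $(K_i)_\alpha$ is transitive on $\Gamma(\alpha)$. Since $K_i\nrm M$, the same holds at every vertex in the orbit of $\alpha$. By connectivity $K_i$ is transitive on the other orbit. Then $M=M_\beta K_i$ for $\beta$ in that orbit, contrary to \eqref{eq:not}.

Now Lemma \ref{lem:2trans} applies to the groups induced on $\Gamma(\alpha)$ by $(K_i)_\alpha\nrm M_\alpha\nrm G_\alpha$. It shows that $(K_i)_\alpha$ induces either the trivial group or a proper subgroup of a regular group $V$ as in the statement. In either case the induced group is semiregular. So an element of $K_i$ fixing an edge fixes all adjacent edges, and is trivial by connectivity. In particular, $(K_i)_\alpha$ is faithful on $\Gamma(\alpha)$.
\end{proof}

\begin{thm}\label{thm:structure}
Let $(\Gamma,G)$ be a PA pair of degree $k$ with socle $N$, let $\alpha$ be any vertex, and let $S$ be the projection of $N_\alpha$ to a simple factor of $N$.
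\begin{enumerate}[\rm(a)]
\item Every nonidentity element of $N_\alpha$ has more than $k/2$ nontrivial coordinates.
\item $|N_\alpha|\le(k-1)|S|$.
\item If $N_\alpha$ is nondiagonal, then there are a prime $p$ and integers $0<e<d$ such that
\[|\Gamma(\alpha)|=p^d,\qquad |N_\alpha|=p^e|S|,\qquad p^d-1\ \text{ divides }\ k(p^e-1).\]
\item If $N_\alpha$ is nondiagonal, then $\Gamma$ is not locally $(G,4)$-arc-transitive.
\end{enumerate}
\end{thm}
\begin{proof}
The kernels $U_i=N_\alpha\cap K_i$ of the $k$ projections are permuted transitively by $G_\alpha$. If they are trivial there is nothing to prove, so assume that they are not. By Lemma \ref{lem:edges}, each $U_i$ acts faithfully on $\Gamma(\alpha)$ as a proper subgroup $V_i$ of $V$. Write $|V|=p^d$ and $|V_i|=p^e$, so that $0<e<d$. Since $G_\alpha$ is transitive on $V\setminus\{1\}$, the number $\lambda$ of indices $i$ with $v\in V_i$ is the same for all $v\in V\setminus\{1\}$. Counting the pairs $(v,i)$ gives
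\begin{equation}\label{eq:count}
\lambda(p^d-1)=k(p^e-1),
\end{equation}
which proves (c).

If $1\ne x\in N_\alpha$ has a trivial coordinate, then $x$ lies in some $U_i$ and so induces a nonidentity element of $V$. Hence $x$ lies in $U_i$ for at most $\lambda$ indices $i$. As $\lambda<kp^{e-d}\le k/2$, part (a) follows.

Let $c=\gcd(d,e)$. Then $\gcd(p^d-1,p^e-1)=p^c-1$, so \eqref{eq:count} shows that $(p^d-1)/(p^c-1)$ divides $k$. Since $c\le d-e$, we obtain $k\ge p^{d-c}+1\ge p^e+1$. This proves (b).

For (d), give each $2$-arc $(\beta,\gamma,\beta')$ with $\gamma\in\alpha^G$ the label
\[I(\beta,\gamma,\beta')=\{i\mid \beta\text{ and }\beta'\text{ lie in the same }(K_i)_\gamma\text{-orbit}\}.\]
The labelling is equivariant for the action of $G$ on $\{1,\ldots,k\}$. In particular, $N$ preserves labels. The group $(K_1)_\gamma$ is nontrivial, semiregular and intransitive on $\Gamma(\gamma)$. So among the $2$-arcs extending a given arc $(\beta,\gamma)$, some have $1$ in their label and some do not.

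Take a $2$-arc $(\beta_0,\alpha,\beta_1)$ with label $I$, and let $\gamma\ne\alpha$ be a neighbour of $\beta_1$. Some element of $N$ maps $(\beta_0,\alpha)$ to $(\beta_1,\gamma)$, so there is a $2$-arc $(\beta_1,\gamma,\beta_2)$ with label $I$. By the previous paragraph there is also a $2$-arc $(\beta_1,\gamma,\beta_2')$ with a different label. The two halves of the $4$-arc $(\beta_0,\alpha,\beta_1,\gamma,\beta_2)$ have equal labels, and those of $(\beta_0,\alpha,\beta_1,\gamma,\beta_2')$ do not. These $4$-arcs therefore lie in different $G$-orbits.
\end{proof}

The main theorem of \cite{GS} says that the blocks in $\mathcal B$ have more than one point. Parts (a) and (b) give the following.

\begin{cor}
In a PA pair of degree $k$, every product of at most $k/2$ simple factors of the socle is semiregular on vertices. On each orbit, the blocks in $\mathcal{B}$ have size at least $|S|^{k-1}/(k-1)\ge 2^{k-1}/(k-1)\ge2$.
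\end{cor}

\section{Constructions}

An \emph{amalgam} $(L,R,B)$ consists of finite groups $L$ and $R$ with a common subgroup $B$. Its \emph{indices} are $|L:B|$ and $|R:B|$. We call it
\begin{itemize}
\item \emph{faithful} if no nontrivial subgroup of $B$ is normal in both $L$ and $R$;
\item \emph{nondegenerate} if both indices are at least $2$ and they are not both equal to $2$;
\item \emph{$2$-transitive} if $L$ and $R$ are $2$-transitive on their cosets of $B$.
\end{itemize}
Suppose that $G\le\Aut(\Gamma)$ is edge-transitive on a finite connected graph $\Gamma$ and has two vertex orbits. An edge $\{\alpha,\beta\}$ then gives a faithful amalgam $(G_\alpha,G_\beta,G_{\alpha\beta})$, and $G=\langle G_\alpha,G_\beta\rangle$. Conversely, if $G=\langle L,R\rangle$ and $L\cap R=B$, let $\Cos(G,L,R)$ be the bipartite graph on the right cosets of $L$ and of $R$, in which $Lx$ and $Ry$ are adjacent when they meet. This graph is connected and has amalgam $(L,R,B)$. It is locally $(G,2)$-arc-transitive exactly when the amalgam is $2$-transitive \cite[Lemmas 3.2 and 3.7]{GLP}.

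We use the following standard facts; see \cite[I.4 and II.2.6]{Serre}.

\begin{lem}\label{lem:tree}
Let $(L,R,B)$ be an amalgam, let $A=L*_BR$, and put $\chi=|B|^{-1}-|L|^{-1}-|R|^{-1}$.
\begin{enumerate}[\rm(1)]
\item $A$ acts edge-transitively on a tree $\cT$, with $B$ the stabiliser of an edge and $L,R$ the stabilisers of its ends. The action is faithful if and only if the amalgam is faithful.
\item If $H\le A$ and $A=HB$, then $H=(L\cap H)*_{B\cap H}(R\cap H)$, and this amalgam has the same indices as $(L,R,B)$.
\item $A$ is residually finite. A normal subgroup of finite index $h$ meeting $L$ and $R$ trivially is free of rank $1+h\chi$.
\end{enumerate}
\end{lem}

Note that $\chi>0$ for a nondegenerate amalgam. Any connected graph with amalgam $(L,R,B)$ is covered equivariantly by $\cT$, and $s$-arcs lift uniquely once the initial vertex is lifted. Hence local $(G,s)$-arc-transitivity depends only on the amalgam; see also \cite[Lemma 3.2]{GS}, where the proof is due to Morgan.

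\subsection{Alternating quotients}

Throughout this subsection $(L,R,B)$ is a faithful nondegenerate amalgam and $A=L*_BR$. We construct alternating quotients of subgroups of $A$ while controlling the normaliser of the kernel. The method combines two known ideas. The first is Higman's joining of coset diagrams, as used by Conder \cite{Conder}. The second is to apply Jordan's theorem in prime degree, as Wilton \cite{Wilton} does for free groups. Poto\v{c}nik and Spiga \cite{PS} solved a similar normaliser problem for covers whose covering group is a $p$-group.

We begin with a familiar property of groups acting on trees.

\begin{lem}\label{lem:conj}
There is $c\in A$ with $B\cap B^c=1$.
\end{lem}
\begin{proof}
As $B$ is finite and $A$ is faithful and edge-transitive on $\cT$, there is an integer $\rho$ such that only the identity fixes all edges within distance $\rho$ of any given edge. Choose a finite path, with at least one edge, whose pointwise stabiliser $C$ has least order. By minimality, $C$ fixes every extension of this path, so it fixes an infinite half-tree pointwise. This half-tree contains all edges within distance $\rho$ of some edge, so $C=1$. Finally, $C$ is the intersection of the stabilisers of the first and last edges of the path, and these are conjugates of $B$.
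\end{proof}

For a finite right $A$-set $X$, let $\Delta(X)$ be the bipartite multigraph whose vertices are the $L$-orbits and the $R$-orbits on $X$ and whose edges are the $B$-orbits, with $xB$ joining $xL$ to $xR$. Its components correspond to the $A$-orbits. We count two parallel edges as a cycle.

Suppose that $x,y\in X$ lie in different $B$-orbits and that $B_x=B_y$. Let $\tau$ interchange $xb$ and $yb$ for all $b\in B$ and fix all other points. Then $\tau$ commutes with the action of $B$. We may therefore define a new action of $A$ on $X$ by letting $L$ act as before and letting $r\in R$ act as $\tau r\tau$. We call this \emph{switching at $x$ and $y$}. Its effect on $\Delta(X)$ is to exchange the $R$-ends of the edges $xB$ and $yB$. It has the following properties.
\begin{enumerate}
\item[(S1)] The action of $L$ is unchanged, and that of $R$ is unchanged up to isomorphism.
\item[(S2)] If $w$ is a product of $j$ elements of $L\cup R$, then the old and new actions of $w$ differ on at most $4j|B|$ points.
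\item[(S3)] If $x$ and $y$ lie in different $A$-orbits and $yB$ lies on a cycle, then switching merges these two orbits into one.
\end{enumerate}
For (S2), note that $\tau$ moves at most $2|B|$ points. For (S3), deleting $yB$ leaves its component connected. Deleting $xB$ leaves at most two pieces of the other component, each containing an end of $xB$, and the two new edges attach these ends to the first component.

\begin{con}\label{con:alt}
Let $A_0\le A_1\le A$ with $A_0\nrm A$ and $A=A_0B$. For $i=0,1$ write $L_i$, $R_i$, $B_i$ for the intersections of $L$, $R$, $B$ with $A_i$. Then $L=L_0B$, $R=R_0B$ and $A_i=L_i*_{B_i}R_i$.

Take $c$ as in Lemma \ref{lem:conj}. Choose $F\nrm A$ of finite index $h$, with $F\le A_0$, containing no nonidentity element of the finite set $L\cup R\cup BB^c$. Then $F$ is free of rank at least two. Fix $1\ne w\in[F,F]$, write $w$ as a product of $j$ elements of $L_0\cup R_0$, and put $\mu=4j|B|(2|B|+2)$. We use three kinds of sets.
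\begin{itemize}
\item Let $E$ be the $A$-set of right cosets of $FB$, so that $|E|=h/|B|$. The point $\varepsilon=FB$ is fixed by $B$. The stabiliser of $\varepsilon c$ in $B$ is $B\cap FB^c$, which equals $B\cap B^c=1$ by the choice of $F$.
\item Let $Y=A/F^*$, where $F^*\nrm A$, $F^*\le F$, $w\notin F^*$, and $|F:F^*|$ is finite and even. We take this index so large that $|Y|>\mu$ and $|Y|\chi\ge 2|B|$. There are $1+|Y|\chi$ edges of $\Delta(Y)$ outside a fixed spanning tree. Let $y_1B,\ldots,y_{2|B|}B$ and $yB$ be distinct such edges.
\item Fix an epimorphism $\varphi:F\to\mathbb{Z}$. For a positive multiple $m$ of $2|A:A_1|$, let $Y_m$ be the $A_1$-set of right cosets of $\varphi^{-1}(m\mathbb Z)$ in $A_1$. Both $L_1$ and $R_1$ are semiregular on $Y_m$. So the multigraph of $Y_m$ with respect to $(L_1,R_1,B_1)$ has all valencies at least two, and we may choose $z\in Y_m$ with $zB_1$ on a cycle.
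\end{itemize}
Form the disjoint union of a fixed point $\infty$, copies $E_1,\ldots,E_{2|B|}$ of $E$, and $Y$. Switch at $\infty$ and $\varepsilon\in E_1$. Then, for each $i$ in turn, switch at $\varepsilon c\in E_i$ and $y_i$. Call the resulting $A$-set $D$; it does not depend on $m$.

Finally, regard the disjoint union $X=D\cup Y_m$ as an $A_1$-set, and switch at $y$ and $z$ with respect to the amalgam $(L_1,R_1,B_1)$. Let $\theta:A_1\to\Sym(X)$ be the resulting action, and put $n=|X|$.
\end{con}

\begin{lem}\label{lem:alt}
For infinitely many $m$, Construction \ref{con:alt} gives a prime $n\ge7$ and a homomorphism $\theta$, injective on $L_1$ and on $R_1$, such that
\[\theta(A_0)=\theta(A_1)=\Alt(n)\qquad\text{and}\qquad N_A(A_0\cap\ker\theta)=A_1.\]
\end{lem}
\begin{proof}
We write $xa$ for the action of $A$ on $D$, and $x\circ a$ for the action $\theta$ of $A_1$ on $X$.

\emph{Step 1: $\Delta(D)$ is connected, and $yB$ lies on a cycle.} The multigraph $\Delta(A/F)$ is finite and connected, has all valencies at least two, and is edge-transitive under left multiplication. Hence each of its edges lies on a cycle. It maps onto $\Delta(E)$, and the edge $\{\varepsilon\}$ has exactly one preimage. So deleting $\{\varepsilon\}$ does not disconnect $\Delta(E)$. By (S3), the first switch makes $\{\infty\}\cup E_1$ a single orbit. The later switches used to form $D$ do not alter the spanning tree of $\Delta(Y)$. Thus each $y_iB$ lies on a cycle when it is used, and $yB$ lies on a cycle at the end. The claim follows from (S3).

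\emph{Step 2: $\theta$ is transitive.} Call a step from $x\in D$ to $xa$ \emph{admissible} if either $a\in L_0$, or $a\in R_0$ and $x,xa\notin yB$. For such a step we have $x\circ a=xa$. Moreover, if $g\in B$, then the step from $xg$ to $(xg)a^g=xag$ is also admissible.

Let $D^*$ be the set of points reachable from $\infty$ by admissible steps. Since $B$ fixes $\infty$, the set $D^*$ is $B$-invariant, and so it is invariant under $L=L_0B$. Since $R=R_0B$, if $x\in D^*\setminus yB$ then $xR\setminus yB\subseteq D^*$. By Step 1, $\Delta(D)$ stays connected when $yB$ is deleted, so $D\setminus yB\subseteq D^*$. As $yL\ne yB$, it follows that $D^*=D$. In particular $A_1$ is transitive on $D$, and (S3) shows that $\theta$ is transitive.

\emph{Step 3: the image of $\theta$.} We have $|D|=1+2h+|Y|\equiv1\pmod{2h}$, while $|Y_m|=mh/|A:A_1|$ runs through all positive multiples of $2h$. By Dirichlet's theorem, $n$ is prime for infinitely many $m$. For these $m$ the group $\theta(A_1)$ is primitive.

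Before any switching, $w$ moves every point of $Y$. It fixes all other points, because $[F,F]$ is normal in $A$ and lies in both $FB$ and $\ker\varphi$. There are $2|B|+2$ switches, so by (S2) the number of points moved by $\theta(w)$ lies between $|Y|-\mu>0$ and $|Y|+\mu$. The upper bound is independent of $m$. By a theorem of Jordan \cite[Section 3.3]{DM}, for each $t$, a primitive group of sufficiently large degree containing a nonidentity element that moves at most $t$ points contains the alternating group. Hence $\theta(A_1)\ge\Alt(n)$ once the prime $n$ is large, and we may assume $n\ge7$.

By (S1), $X$ is isomorphic as an $L_1$-set to the union of a fixed point, an even number of copies of $E$, and a positive even number of regular orbits. So $L_1$ acts faithfully and by even permutations. The same holds for $R_1$, and thus $\theta(A_1)=\Alt(n)$. The normal subgroup $\theta(A_0)$ contains $\theta(w)\ne1$, so it also equals $\Alt(n)$.

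\emph{Step 4: the normaliser.} Clearly $A_1$ normalises $J=A_0\cap\ker\theta$. Since $A=A_0B$, it suffices to obtain a contradiction from an element $g\in B\setminus B_1$ normalising $J$. Such an element induces an automorphism of $A_0/J\cong\Alt(n)$. As $n\ge7$, there is a permutation $\sigma$ of $X$ with
\[\sigma(x\circ a)=\sigma(x)\circ a^g\qquad\text{for all }x\in X,\ a\in A_0.\]

The stabiliser in $A_0$ of a point of $E$ is an $A$-conjugate of $FB_0$. Since $L_0\cap F=1$ and $|L_0|>|B_0|$, the group $L_0$ fixes no point of $E$. It is semiregular on $Y$ and $Y_m$, so by (S1) its only fixed point in $X$ is $\infty$. As $L_0^g=L_0$, we get $\sigma(\infty)=\infty=\infty g$. If $\sigma(x)=xg$ and the step from $x$ to $xa$ is admissible, then
\[\sigma(xa)=\sigma(x\circ a)=(xg)\circ a^g=xag.\]
By Step 2, therefore, $\sigma(x)=xg$ for all $x\in D$.

Since $yB$ lies on a cycle of $\Delta(D)$, we have $yR\ne yB$. So there are $r\in R_0$ and $x\in D\setminus yB$ with $xr=y$. The last switch interchanges only $yB_1$ and $zB_1$, and so $x\circ r=z$. On the other hand $xg\notin yB$, and $(xg)r^g=yg\notin yB_1$ because $B$ is regular on $yB$ and $g\notin B_1$. Thus $(xg)\circ r^g=yg$, and
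\[\sigma(z)=\sigma(x)\circ r^g=yg=\sigma(y).\]
This is impossible, as $y\ne z$.
\end{proof}

\subsection{The local data of a PA pair}

A \emph{local datum of degree $k\ge2$} consists of
\begin{itemize}
\item a faithful $2$-transitive amalgam $(L,R,B)$;
\item a homomorphism $\psi$ from $A=L*_BR$ to $\Sym(k)$ such that $\psi(A)=\psi(B)$ and this group is transitive;
\item subgroups $U\le L\cap\ker\psi$ and $W\le R\cap\ker\psi$.
\end{itemize}
We write $A_0=\ker\psi$ and let $A_1$ be the stabiliser in $A$ of the point $1$. As before, $L_i,R_i,B_i$ denote intersections with $A_i$. Since $\psi$ is determined by its restrictions to $L$ and $R$, a local datum is a finite object.

A PA pair $(\Gamma,G)$ with a chosen edge $\{\alpha,\beta\}$ has a local datum. The amalgam is $(G_\alpha,G_\beta,G_{\alpha\beta})$, the map $\psi$ comes from the action of $G$ on $\{T_1,\ldots,T_k\}$, and $U=(K_1)_\alpha$, $W=(K_1)_\beta$. Here $\psi(A)=\psi(B)$ because $G=NG_{\alpha\beta}$ by Lemma \ref{lem:edges}.

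\begin{thm}\label{thm:data}
A local datum of degree $k$ arises from a PA pair if and only if the following conditions hold.
\begin{enumerate}
\item[\rm(D1)] $U\nrm L_1$, $W\nrm R_1$ and $U\cap B=W\cap B=1$.
\item[\rm(D2)] The amalgam $(L_0/U,\,R_0/W,\,B_0)$ is faithful and nondegenerate.
\item[\rm(D3)] Every $g\in B$ with $[L_0,g]\le U$ and $[R_0,g]\le W$ lies in $B_1$.
\end{enumerate}
When they hold, for infinitely many primes $n$ the datum arises from a PA pair with $M=N\cong\Alt(n)^k$. In such a pair, $U$ and $W$ are the kernels of the projections of $N_\alpha$ and $N_\beta$ to $T_1$.
\end{thm}
\begin{proof}
Suppose first that the datum comes from $(\Gamma,G)$. Then $L_0=M_\alpha$ and $R_0=M_\beta$, and these generate $M$ because $M$ is edge-transitive. Condition (D1) follows from Lemma \ref{lem:edges} and the fact that $N_G(T_1)$ normalises $K_1$.

The group $M/K_1$ is almost simple with socle $T_1K_1/K_1$, and is generated by its subgroups $L_0K_1/K_1\cong L_0/U$ and $R_0K_1/K_1\cong R_0/W$. If a nontrivial subgroup $C$ of $B_0$ had normal image in both, then $T_1\le CK_1$, contrary to \eqref{eq:not}. So the amalgam in (D2) is faithful. Its indices are the numbers of orbits of $U$ on $\Gamma(\alpha)$ and of $W$ on $\Gamma(\beta)$, which are at least $2$ by Lemma \ref{lem:edges}. If both were $2$, then $B_0=1$ by faithfulness, and $M/K_1$ would be generated by two involutions and hence soluble. This proves (D2).

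If $g$ is as in (D3), then the homomorphisms $x\mapsto xK_1$ and $x\mapsto x^gK_1$ from $M$ to $M/K_1$ agree on $L_0$ and $R_0$. So they are equal, and $g$ normalises $K_1$. As $T_1$ is the only simple factor of $N$ not contained in $K_1$, we get $g\in B_1$.

Conversely, suppose that (D1)--(D3) hold. We first show that for infinitely many primes $n$ there is $J\nrm A_0$ with
\begin{equation}\label{eq:J}
A_0/J\cong\Alt(n),\qquad J\cap L=U,\qquad J\cap R=W,\qquad N_A(J)=A_1.
\end{equation}
Let $B_2=N_B(U)\cap N_B(W)$, which contains $B_1$. Put $A_2=A_0B_2$, $L_2=L_0B_2$ and $R_2=R_0B_2$. Then $A_1\le A_2$, and $A_2=L_2*_{B_2}R_2$ by Lemma \ref{lem:tree}. Let $Z$ be the largest subgroup of $B_2$ such that $UZ\nrm L_2$ and $WZ\nrm R_2$. We have
\[UZ\cap L_0=U(Z\cap B_0)\nrm L_0,\qquad WZ\cap R_0=W(Z\cap B_0)\nrm R_0,\]
so $Z\cap B_0=1$ by (D2). Hence $[L_0,Z]\le UZ\cap L_0=U$, and likewise $[R_0,Z]\le W$. By (D3), $Z\le B_1$.

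The amalgam $(L_2/UZ,\,R_2/WZ,\,B_2/Z)$ is faithful by the choice of $Z$, and has the same indices as the amalgam in (D2). Let $\bar A$ be its amalgamated free product. The kernel of the natural epimorphism $A_2\to\bar A$ is the normal closure of $U\cup W\cup Z$. It lies in $A_0Z$, which is normal in $A_2$ and contained in $A_1$. Apply Lemma \ref{lem:alt} to $\bar A$ and the images $\bar A_0\le\bar A_1$ of $A_0\le A_1$, obtaining $\theta:\bar A_1\to\Alt(n)$. Let $J$ be the kernel of the composite map $A_0\to\bar A_0\to\Alt(n)$.

Then $A_0/J\cong\Alt(n)$, and $A_1$ normalises $J$. The injectivity in Lemma \ref{lem:alt} gives $J\cap L=L_0\cap UZ=U$, and similarly $J\cap R=W$. So any $g\in B$ normalising $J$ lies in $B_2$. Its image in $\bar A$ normalises $\bar A_0\cap\ker\theta$ and hence lies in $\bar A_1$. Since the kernel of $A_2\to\bar A$ lies in $A_1$, we have $g\in A_1$. As $A=A_0B$, this proves \eqref{eq:J}.

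Take $n$ so large that $|\Alt(n)|>\max\{|L|,|R|\}$. By \eqref{eq:J}, $J$ has exactly $k$ conjugates $J=J_1,\ldots,J_k$ in $A$, which we number so that $A$ permutes them according to $\psi$. Put
\[J^*=J_1\cap\cdots\cap J_k,\qquad G=A/J^*,\qquad N=A_0/J^*.\]
The $J_i$ are distinct normal subgroups of $A_0$ with nonabelian simple quotients. Hence $N=T_1\times\cdots\times T_k\cong\Alt(n)^k$, where $J_i/J^*$ is the product of the factors other than $T_i$. The group $G$ permutes the $T_i$ according to $\psi$, so this action is transitive with kernel $N$. It follows that $C_G(N)=Z(N)=1$ and that $N$ is the unique minimal normal subgroup of $G$.

The subgroup $J^*\cap L$ is normal in $L$ and lies in $U$. By (D2), $U$ is intransitive on the cosets of $B$ in $L$. As $L$ is $2$-transitive on these cosets, $J^*\cap L$ acts trivially on them, so $J^*\cap L\le U\cap B=1$. Similarly $J^*\cap R=1$, and we identify $L$ and $R$ with their images in $G$. Since $G=\langle L,R\rangle\ne R$ and $B$ is maximal in $L$, we have $L\cap R=B$ in $G$.

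Thus $\Gamma=\Cos(G,L,R)$ is a connected locally $(G,2)$-arc-transitive graph with amalgam $(L,R,B)$. As $G=NB$, the group $N$ is transitive on both vertex orbits. Neither orbit is a single point, so $G$ is faithful on both. The stabilisers $N\cap L=L_0$ and $N\cap R=R_0$ project to $T_1$ with kernels $U$ and $W$. Their images are nontrivial by (D2) and proper by the choice of $n$. So $(\Gamma,G)$ is a PA pair with $M=N$ and with the given local datum.
\end{proof}

\subsection{Diagonal-diagonal type}

The general constructions in \cite{GS} require the amalgam to split in a prescribed way, and they take a suitable almost simple completion of a subamalgam as input. The next theorem shows that neither hypothesis is needed.

\begin{thm}\label{thm:amalgam}
Let $(L,R,B)$ be a faithful $2$-transitive amalgam and let $k\ge2$. Then $(L,R,B)$ is the amalgam of a PA pair of degree $k$ if and only if it is nondegenerate and there are subgroups $L_0\nrm L$, $R_0\nrm R$ and $B_1\le B$ with
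\[L=L_0B,\qquad R=R_0B,\qquad L_0\cap B=R_0\cap B\le B_1,\qquad |B:B_1|=k.\]
In that case, for infinitely many primes $n$ there is such a pair which has socle $\Alt(n)^k$ and is diagonal on both orbits.
\end{thm}
\begin{proof}
The local datum of a PA pair provides the required subgroups, and (D2) shows that the amalgam is nondegenerate.

Conversely, given such subgroups, $L/L_0$ and $R/R_0$ are both naturally isomorphic to $B/(L_0\cap B)$. So the action of $B$ on the cosets of $B_1$ extends to $L$ and to $R$, and gives $\psi:A\to\Sym(k)$ with $\psi(A)=\psi(B)$. Consider the local datum with this $\psi$ and $U=W=1$. Condition (D1) is clear. The group $A_0=\ker\psi$ is faithful and edge-transitive on $\cT$, so (D2) follows from Lemma \ref{lem:tree}. An element $g$ as in (D3) centralises $A_0$ and fixes an edge of $\cT$. It therefore fixes every edge, and so is trivial. Now apply Theorem \ref{thm:data}.
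\end{proof}

\begin{cor}\label{cor:nine}
In each of the following cases there are infinitely many PA pairs $(\Gamma,G)$ of degree $k$ with $\Gamma$ locally $(G,s)$-arc-transitive:
\begin{enumerate}[\rm(a)]
\item $s=9$ and $k=2$, with valencies $\{3,5\}$;
\item $s=9$ and $k\ge3$ odd, with valencies $\{2^k+1,\,2^{2k}+1\}$;
\item $s=7$ and $k\ge2$, with valencies $\{2^k+1,\,2^{3k}+1\}$.
\end{enumerate}
\end{cor}
\begin{proof}
By the Moufang property \cite{VM}, the incidence graph of the generalised octagon of order $(q,q^2)$ associated with ${}^2F_4(q)$ is locally $({}^2F_4(q),9)$-arc-transitive. Similarly, that of the generalised hexagon of order $(q,q^3)$ associated with ${}^3D_4(q)$ is locally $({}^3D_4(q),7)$-arc-transitive. In the three cases, take $X_0\nrm X$ to be
\[{}^2F_4(2)'\nrm{}^2F_4(2),\qquad {}^2F_4(2^k)\nrm{}^2F_4(2^k)\rtimes C_k,\qquad {}^3D_4(2^k)\nrm{}^3D_4(2^k)\rtimes C_{3k},\]
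where the cyclic groups consist of field automorphisms. Each $X$ acts faithfully on the relevant graph and preserves its bipartition. Each $X_0$ is edge-transitive; in the first case this holds because $|X:X_0|=2$ and the number of edges, $8775$, is odd. Each $X_0$ also lies in a subgroup $X_1$ of index $k$ in $X$. So Theorem \ref{thm:amalgam} applies to the amalgam $(L,R,B)$ of $X$, with $L_0=L\cap X_0$, $R_0=R\cap X_0$ and $B_1=B\cap X_1$. The result follows since local $s$-arc-transitivity depends only on the amalgam.
\end{proof}

These graphs are not regular, so none is the standard double cover of a vertex-transitive graph. Together with \cite{vBS}, the corollary shows that the largest value of $s$ for PA pairs with both valencies at least three is exactly $9$.

\subsection{Nondiagonal types}

The next construction takes the place of the equidistant codes used in \cite{GS,LS,Lu}.

\begin{con}\label{con:fields}
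For $i=1,2$, let $V_i$ be a finite field, let $U_i$ be a proper additive subgroup of $V_i$, and let $C_i$ be a subgroup of $V_i^\times$ leaving $U_i$ invariant. Suppose that $|V_1:U_1|$ and $|V_2:U_2|$ are not both $2$, and that
\[k=|V_1^\times:C_1|\,|V_2^\times:C_2|\ge2.\]
Let $X=(V_1\rtimes V_1^\times)\times(V_2\rtimes V_2^\times)$ and $X_0=(V_1\rtimes C_1)\times(V_2\rtimes C_2)$. Inside $X$ put
\[B=V_1^\times\times V_2^\times,\qquad L=V_1B,\qquad R=V_2B,\qquad U=U_1,\qquad W=U_2.\]
Let $\psi$ be given by the regular action of $X/X_0$, which has degree $k$.
\end{con}

\begin{lem}\label{lem:fields}
Construction \ref{con:fields} gives the local datum of infinitely many PA pairs $(\Gamma,G)$ of degree $k$ with $M=N$. These graphs are locally $(G,3)$-arc-transitive, with $|\Gamma(\alpha)|=|V_1|$ and $|\Gamma(\beta)|=|V_2|$. The projections of $N_\alpha$ and $N_\beta$ to $T_1$ have kernels $U_1$ and $U_2$.
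\end{lem}
\begin{proof}
The amalgam is that of $X$ acting on the complete bipartite graph with parts $V_1$ and $V_2$. This action is faithful and locally $3$-arc-transitive, and $X=X_0B$. So we have a local datum, in which $A_1=A_0$, and (D1) holds.

If $x\in V_i^\times$ and $(x-1)V_i\subseteq U_i$, then $x=1$ because $U_i\ne V_i$. Since $V_1\le L_0$ and $V_2\le R_0$, this gives (D3). It also shows that $X_0/(U_1\times U_2)$ acts faithfully on the complete bipartite graph with parts $V_1/U_1$ and $V_2/U_2$. This action is edge-transitive, and its amalgam is the one in (D2). Hence (D2) holds, and Theorem \ref{thm:data} applies.
\end{proof}

\begin{thm}\label{thm:sharp}
Let $p$ be a prime, let $0<e<d$, and let $k$ be a positive integer such that $p^d-1$ divides $k(p^e-1)$. Then there are infinitely many PA pairs $(\Gamma,G)$ of degree $k$, with $\Gamma$ locally $(G,3)$-arc-transitive, having a vertex $\alpha$ with $|\Gamma(\alpha)|=p^d$ and $|N_\alpha|=p^e|S|$. Moreover, the bounds in Theorem \ref{thm:structure}{\rm(a)} and {\rm(b)} are each attained for infinitely many $k$.
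\end{thm}
\begin{proof}
Put $q=p^{\gcd(d,e)}$. The hypothesis says that $k=t(p^d-1)/(q-1)$ for some integer $t$. Let $V_1=\GF(p^d)$, let $U_1$ be a $\GF(q)$-subspace of order $p^e$, and let $C_1=\GF(q)^\times$. Choose an odd prime $\ell\equiv1\pmod t$. Let $V_2=\GF(\ell)$ and $U_2=0$, and let $C_2$ have index $t$ in $V_2^\times$. Lemma \ref{lem:fields} gives the first assertion.

If $d=2e$ and $k=p^e+1$, then $|N_\alpha|=(k-1)|S|$. If $p=2$, $e=d-1$ and $k=2^d-1$, then the kernels of the $k$ projections of $N_\alpha$ are the images of $U_1$ under $V_1^\times$, which are the $k$ hyperplanes of $V_1$. A nonzero element of $V_1\le N_\alpha$ then has exactly $2^{d-1}=(k+1)/2$ nontrivial coordinates.
\end{proof}

By a \emph{proper prime power} we mean an integer $p^d$ with $p$ prime and $d\ge2$.

\begin{thm}\label{thm:nonnon}
There is a PA pair with valencies $\{v_1,v_2\}$ that is nondiagonal on both orbits if and only if $v_1$ and $v_2$ are proper prime powers, not both equal to $4$.
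\end{thm}
\begin{proof}
The valencies of such a pair are proper prime powers by Theorem \ref{thm:structure}(c). In its local datum $U$ and $W$ are nontrivial. If $v_1=v_2=4$, then both indices in (D2) would be at most $2$, which is impossible. For the converse, apply Lemma \ref{lem:fields} with $V_i=\GF(v_i)$, with $U_i$ its prime subfield, and with $C_i=1$.
\end{proof}

\subsection{Vertex-transitive graphs}

Finally we return to the setting of \cite{LS,Lu}. Let $\Sigma$ be a finite connected $(G,2)$-arc-transitive graph with $G$ quasiprimitive of type PA on vertices. As in Lemma \ref{lem:edges}, the socle $N$ is transitive on arcs. So the stabiliser in $N$ of an edge $\{\alpha,\beta\}$ contains $N_{\alpha\beta}$ with index $2$. Its projections are conjugate in $G$, and hence nontrivial. They are proper, since those of $N_{\alpha\beta}$ are proper and $T_i$ has no subgroup of index $2$. Thus $G$ also has type PA on the edges of $\Sigma$, and subdividing every edge of $\Sigma$ once produces a PA pair. In particular, parts (a)--(c) of Theorem \ref{thm:structure} hold for $\Sigma$.

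\begin{thm}\label{thm:vt}
There is a finite connected $(G,2)$-arc-transitive graph of valency $v$, with $G$ quasiprimitive of nondiagonal PA type on vertices, if and only if $v$ is a proper prime power other than $4$. For each such $v$ there are infinitely many.
\end{thm}
\begin{proof}
Given such a graph, its subdivision gives a PA pair with valencies $\{v,2\}$ and with $U\ne1$. So $v$ is a proper prime power by Theorem \ref{thm:structure}(c), and $v\ne4$ by (D2).

Conversely, apply Lemma \ref{lem:fields} with $V_1=\GF(v)$, with $U_1$ its prime subfield, and with $V_2=\GF(2)$, $U_2=0$ and $C_1=C_2=1$. This is allowed since $|V_1:U_1|\ge3$. Each resulting graph is the subdivision of a connected multigraph $\Sigma$ of valency $v$, on whose vertices $G$ is quasiprimitive of nondiagonal PA type. A vertex stabiliser is $2$-transitive on the incident edges. So if $\Sigma$ had parallel edges it would have only two vertices, which is impossible for type PA. Hence $\Sigma$ is a $(G,2)$-arc-transitive graph.
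\end{proof}

\end{document}
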